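\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,framed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\{-1,1\}^n}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}

\title{Deterministic Approximate Counting for Juntas of Degree-$2$\\
Polynomial Threshold Functions via Characteristic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $k$ quadratic polynomials $q_1,\dots,q_k$ on $\bn$ and a Boolean function $g$ of $k$ bits. De, Diakonikolas and Servedio proved that
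\[
\Pr_{x\sim\bn}[g(\sign(q_1(x)),\dots,\sign(q_k(x)))=1]
\]
can be estimated to within $\pm\eps$ in deterministic time $\poly(n)\cdot 2^{(1/\eps)^{2^{O(k)}}}$. We give a short elementary proof of their theorem, which also lowers the time to $\poly(n)\cdot 2^{\poly(k/\eps)}$.

The proof has two ingredients. First, we approximate the junta by a trigonometric polynomial in $q_1,\dots,q_k$. Each term involves just one quadratic polynomial, so its Gaussian expectation has a closed form. This replaces the central limit theorem and the decomposition procedure of the original proof. Second, we show by a weighted counting argument that a greedy decision tree, of depth nearly linear in $k$, makes all $k$ polynomials have small influences at once.
\end{abstract}

\section{Introduction}

The fraction of inputs accepted by a circuit is easy to estimate by sampling. Estimating it deterministically is a basic problem of derandomization, and polynomial-time solutions are known only for restricted classes of circuits.

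One such class is built from \emph{polynomial threshold functions} (PTFs). A degree-$d$ PTF is a function $\sign(q(x))$, where $q$ is a real polynomial of degree at most $d$ and $\sign(0)=1$. A \emph{$k$-junta} of PTFs is an arbitrary Boolean function of $k$ of them. De, Diakonikolas and Servedio \cite{DDS14} gave a counting algorithm for juntas of degree-$2$ PTFs whose running time is a \emph{fixed} polynomial in $n$: the exponent depends neither on $k$ nor on the accuracy. The purpose of this paper is to prove their theorem simply.

\subsection{Our main result.}

\begin{theorem}[Counting over $\bn$]\label{thm:main}
There is a deterministic algorithm that takes a function $g:\{-1,1\}^k\to\{-1,1\}$, degree-$2$ polynomials $q_1,\dots,q_k$ with $B$-bit rational coefficients, and $0<\eps\le 1/2$. In time $\poly(n,B)\cdot 2^{\poly(k/\eps)}$ it returns $v\in[0,1]$ with
\[
\Bigl|\Pr_{x\sim\bn}[g(\sign(q_1(x)),\dots,\sign(q_k(x)))=1]-v\Bigr|\le\eps .
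\]
\end{theorem}

For $\eps>1/2$ one can return $1/2$. For $\eps\le1/2$ we have $\poly(k/\eps)\le(1/\eps)^{O(1+\log k)}$. So Theorem~\ref{thm:main} implies the main theorem of \cite{DDS14}, whose bound is $\poly(n)\cdot 2^{(1/\eps)^{2^{O(k)}}}$ with the dependence on $B$ left implicit.

\paragraph{Previous work.}
The case $k=1$ was solved in time $\poly(n,2^{\poly(1/\eps)})$ in \cite{DDS13}. For general $k$, the proof in \cite{DDS14} combines a central limit theorem from Malliavin calculus, an iterative change of basis, mollification, Gaussian anti-concentration \cite{CW01}, Mossel's invariance principle \cite{Mos10}, and a regularity lemma proved by induction on $k$. De and Servedio \cite{DS14} handled a single PTF of any constant degree, using a more general central limit theorem and a more elaborate decomposition. Servedio and Tan \cite{ST21} later gave a way to convert Gaussian counting algorithms for a PTF into Boolean ones. The pseudorandom generators of \cite{DKN10,MZ13} also give counting algorithms, but the exponent of $n$ grows with $1/\eps$. We know of no earlier proof of the theorem of \cite{DDS14} that avoids a central limit theorem and a decomposition for Gaussian polynomials.

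\subsection{Techniques.}

We keep the outline of \cite{DDS14}: solve the Gaussian problem, and reduce the Boolean problem to it by regularity and invariance. We prove each of these steps directly. Apart from routine numerical algorithms, we quote only two textbook inequalities, those of Bonami and Bernstein.

\paragraph{Step (i): Gaussian inputs.}
The obstacle faced in \cite{DDS14} is that $k$ quadratic forms cannot in general be diagonalized in a common basis. But a common basis is not needed. We approximate the junta by a sum of terms
\[
c_t\exp\bigl(i(t_1q_1+\dots+t_kq_k)\bigr).
\]
Each exponent is a \emph{single} quadratic polynomial, which can be diagonalized in its own basis. The expectation of each term is therefore an explicit product of one-dimensional integrals, and the algorithm adds up these products. The same product formula bounds the error of the approximation. This gives the following result, in place of the bound $\poly(n)\cdot2^{\poly(2^k/\eps)}$ of \cite{DDS14}.

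\begin{theorem}[Counting over Gaussians]\label{thm:gauss}
For $g,q_1,\dots,q_k,\eps$ as in Theorem~\ref{thm:main}, the probability
\[
\Pr_{G\sim N(0,1)^n}[g(\sign(q_1(G)),\dots,\sign(q_k(G)))=1]
\]
can be computed to within $\pm\eps$ in deterministic time $\poly(n,B)\cdot(k/\eps)^{O(k)}$.
\end{theorem}

The product formula is classical, and inverting it numerically is a standard method in statistics \cite{Imh61,She91}; see \cite{AGMA26} for a survey that covers several forms at once. Barvinok and Rudelson \cite{BR21} apply it to systems of quadratic equations. Fourier approximation of threshold functions has been used for derandomization in \cite{DKN10,GKM18}. Our point is that these tools already settle the Gaussian problem of \cite{DDS14}. The formula is special to degree $2$, so we do not recover the results of \cite{DS14}.

\paragraph{Step (ii): The regularity lemma.}
Our trigonometric polynomial is smooth, so Lindeberg's replacement argument carries its expectation from Gaussian space to the cube when all influences are small. To make them small we grow a decision tree, querying any variable that is influential for any of the current polynomials.

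We measure influences against $\E[q^2]$ rather than $\Var[q]$. This merges the ``regular'' and ``skewed'' cases of \cite{DDS14} into one. We then show that, in \emph{every} decision tree, a random path is unlikely to make many queries that are influential for a given polynomial. It does not matter what the other queries are. A union bound therefore handles $k$ polynomials, with no induction on $k$.

\subsection{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:char} gives the product formula, Section~\ref{sec:trig} the trigonometric approximation, and Section~\ref{sec:gauss} the Gaussian algorithm. Section~\ref{sec:bool} proves Theorem~\ref{thm:main}, assuming the regularity lemma, which is proved in Section~\ref{sec:reg}.

\section{Definitions, Notation and Background}\label{sec:prelim}

\paragraph{Polynomials and influences.}
Throughout, $x$ is uniform on $\bn$, $G\sim N(0,1)^n$, and $i=\sqrt{-1}$. ``Degree $d$'' means degree at most $d$. We write $\|p\|^2=\E[p(G)^2]$. Polynomials on the cube are taken to be multilinear, by substituting $x_j^2=1$. For a multilinear $p$, the quantity $\|p\|^2$ is the sum of the squared coefficients, and it also equals $\E[p(x)^2]$.

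The \emph{influence} of $x_j$ on a multilinear $p$ is $\Inf_j(p)=\|\partial_jp\|^2$, where $\partial_j$ is the partial derivative. If $p$ has degree $d$, each squared coefficient contributes to at most $d$ influences, so
\begin{equation}\label{eq:total}
\sum_j\Inf_j(p)\le d\,\|p\|^2 .
\end{equation}
Call $p$ \emph{$\tau$-flat} if $\Inf_j(p)\le\tau\|p\|^2$ for all $j$. Flatness is invariant under scaling, and constants are flat.

\paragraph{Decision trees.}
A decision tree never queries a variable twice on one path. We identify a node $\rho$ with the restriction leading to it, and with the subcube of inputs that reach it. We write $|\rho|$ for its depth and $p_\rho$ for the restricted polynomial.

\paragraph{Two classical inequalities.}
A \emph{trigonometric polynomial of degree $m$} on $\R^k$ is a function $H(y)=\sum_t c_te^{i\langle t,y\rangle}$, where $t$ ranges over $\{-m,\dots,m\}^k$. Each $c_t$ is the average of $H(y)e^{-i\langle t,y\rangle}$ over $[0,2\pi]^k$, so $|c_t|\le\sup|H|$.

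\begin{fact}[Bernstein; see {\cite[Chapter X]{Zyg59}}]\label{fact:bern}
A trigonometric polynomial $h$ of degree $m$ on $\R$ satisfies $\sup|h'|\le m\sup|h|$.
\end{fact}

\begin{fact}[Bonami; see {\cite[Section 9.1]{OD14}}]\label{fact:bon}
A multilinear polynomial $p$ of degree $d$ satisfies $\E[p(x)^4]\le 9^d\|p\|^4$.
\end{fact}

\paragraph{The model.}
We count bit operations. Rational linear systems and characteristic polynomials can be computed exactly in polynomial time. Real roots of rational polynomials (with multiplicity), square roots, and $e^z$ for $\operatorname{Re}z\le0$ can be approximated in time polynomial in the input length and the number of bits of accuracy \cite{BPR06,Bre76}.

\paragraph{Parameters.}
Given $g$ and $\eps$, let $\chi:\R^k\to\{0,1\}$ be the indicator of $g(\sign(y_1),\dots,\sign(y_k))=1$, and set
\begin{equation}\label{eq:params}
\delta=\frac1{2\lceil 6k/\eps\rceil},\qquad m=\delta^{-10},\qquad \tau=\frac{\delta^2}{(km)^6}.
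\end{equation}
Then $12k\delta\le\eps$ and $\delta\le1/24$. The integer $m$ is even, and $m$ and $1/\tau$ are $\poly(k/\eps)$.

\section{The characteristic function of a degree-2 Gaussian polynomial}\label{sec:char}

Write $\varphi(p)=\E[e^{ip(G)}]$. The following lemma is all we need to know about Gaussian quadratic polynomials.

\begin{lemma}\label{lem:char}
Let $p$ be a degree-$2$ polynomial on $\R^n$.
\begin{enumerate}
\item[(a)] $|\varphi(p)|\le(1+2\Var[p(G)])^{-1/4}$.
\item[(b)] If $p$ has $B$-bit rational coefficients and $0<\gamma<1$, then $\varphi(p)$ can be computed to within $\gamma$ in deterministic time $\poly(n,B,1/\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p(G)=G^TAG+b^TG+c$ with $A$ symmetric. In an orthonormal eigenbasis of $A$ this becomes $c+\sum_j(\lambda_jZ_j^2+\beta_jZ_j)$, where the $Z_j$ are independent standard Gaussians. Its variance is $\sum_j(2\lambda_j^2+\beta_j^2)$. The one-dimensional Gaussian integral is
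\[
\E\bigl[e^{i(\lambda Z^2+\beta Z)}\bigr]=(1-2i\lambda)^{-1/2}\exp\Bigl(-\frac{\beta^2}{2(1-2i\lambda)}\Bigr),
\]
with the principal square root. Multiplying over $j$ gives
\begin{equation}\label{eq:char}
\varphi(p)=\exp\Bigl(ic-\tfrac12\,b^T(I-2iA)^{-1}b\Bigr)\prod_{j=1}^n(1-2i\lambda_j)^{-1/2}.
\end{equation}

For (a), take absolute values in the one-dimensional integrals and use $e^u\ge1+u$:
\[
|\varphi(p)|^{-4}=\prod_j(1+4\lambda_j^2)\exp\Bigl(\frac{2\beta_j^2}{1+4\lambda_j^2}\Bigr)
\ge\prod_j(1+4\lambda_j^2+2\beta_j^2)\ge1+2\Var[p(G)].
\]

For (b), all $n+1$ factors in \eqref{eq:char} have modulus at most $1$, so it suffices to compute each to within $\gamma/(2n+2)$. The exponent of the first factor is found exactly by solving a linear system over $\mathbb{Q}(i)$. For the other factors, approximate the roots $\lambda_j$ of the characteristic polynomial of $A$, and note that $\lambda\mapsto(1-2i\lambda)^{-1/2}$ is $1$-Lipschitz on $\R$.
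\end{proof}

\section{Replacing the junta by a trigonometric polynomial}\label{sec:trig}

We guess the sign of $y_\ell$ by a majority vote of coins with mean $\sin y_\ell$. This is the usual amplification polynomial (used, for example, in \cite{DGJ10}), composed with a sine.

\begin{lemma}\label{lem:trig}
There is a trigonometric polynomial $F:\R^k\to[0,1]$ of degree $m$, whose coefficients can be computed exactly in time $m^{O(k)}$, such that for all $y\in\R^k$,
\begin{equation}\label{eq:pointwise}
|\chi(y)-F(y)|\le\sum_{\ell=1}^k\bigl(\cos^my_\ell+y_\ell^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Independently for each $\ell$, toss $m$ independent $\pm1$ coins with mean $\sin y_\ell$, and let $z_\ell$ be the sign of their sum. Put $F(y)=\Pr[g(z)=1]$. Explicitly, $F(y)=\sum_{s\in g^{-1}(1)}\prod_\ell w_{s_\ell}(y_\ell)$, where
\[
w_1(u)=\sum_{a=m/2}^m\binom ma\Bigl(\frac{1+\sin u}2\Bigr)^a\Bigl(\frac{1-\sin u}2\Bigr)^{m-a},\qquad w_{-1}=1-w_1 .
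\]
Substituting $\sin u=(e^{iu}-e^{-iu})/(2i)$ and multiplying out gives the coefficients.

Since $|\chi(y)-F(y)|\le\sum_\ell\Pr[z_\ell\ne\sign(y_\ell)]$, it suffices to show that the $\ell$-th probability is at most $\cos^my_\ell+y_\ell^2$. This is trivial if $y_\ell=0$ or $|y_\ell|\ge1$. Otherwise $\sin y_\ell$ has the sign of $y_\ell$, so a wrong vote requires at least half of the coins to land on their less likely side. There are at most $2^m$ such outcomes, and each has probability at most
\[
\Bigl(\frac{1+\sin y_\ell}2\cdot\frac{1-\sin y_\ell}2\Bigr)^{m/2}=2^{-m}\cos^my_\ell.\qedhere
\]
\end{proof}

We will take $y_\ell=p_\ell(G)$, with $p_\ell$ scaled so that $\delta\le\|p_\ell\|\le2\delta$. Then $\E[y_\ell^2]\le4\delta^2\le\delta$. The next lemma bounds the other error term. It is an anti-concentration estimate, obtained from the characteristic function in the manner of Esseen \cite{Ess66}.

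\begin{lemma}\label{lem:cos}
If $p$ has degree $2$ and $\delta\le\|p\|\le2\delta$, then $\E[\cos^mp(G)]\le3\delta$.
\end{lemma}

\begin{proof}
Let $Y=p(G)$ have mean $\mu$ and variance $\sigma^2$.

Suppose first that $\sigma>\delta^2$. Let $S$ be a sum of $m$ independent uniform signs. Then $\cos^my=\E_S[e^{iSy}]$, so $\E[\cos^mY]=\E_S[\varphi(Sp)]$. The variable $S$ takes each integer value with probability at most $m^{-1/2}=\delta^5$, so $\Pr[|S|<\delta^{-4}]\le2\delta$. When $|S|\ge\delta^{-4}$ we have $S^2\sigma^2\ge\delta^{-4}$, and Lemma~\ref{lem:char}(a) gives $|\varphi(Sp)|\le\delta$. The total is at most $3\delta$.

Now suppose that $\sigma\le\delta^2$. Since $\mu^2+\sigma^2=\|p\|^2$, we have $3\delta/4\le|\mu|\le2\delta$. By Chebyshev's inequality, $|Y-\mu|\le\delta/4$ except with probability $16\delta^2\le\delta$. When this holds we have $\delta/2\le|Y|\le1$, and so $\cos^mY\le e^{-mY^2/2}\le e^{-m\delta^2/8}\le\delta$. The total is at most $2\delta$.
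\end{proof}

\section{Proof of Theorem~\ref{thm:gauss}: Counting over Gaussian inputs}\label{sec:gauss}

\begin{framed}
\noindent\textbf{Count-Gauss}

\smallskip
\noindent\textbf{Input:} $g$, degree-$2$ polynomials $q_1,\dots,q_k$, and $\eps$.

\noindent\textbf{Output:} a number $w\in[0,1]$.
\begin{enumerate}
\item Replace each $q_\ell$ that is identically zero by the constant $1$. Then multiply each $q_\ell$ by an integer power of $2$ to get $p_\ell$ with $\delta\le\|p_\ell\|\le2\delta$.
\item Compute the coefficients $c_t$ of the function $F$ of Lemma~\ref{lem:trig}.
\item Using Lemma~\ref{lem:char}(b) with $\gamma=\delta/(2m+1)^k$, approximate
\[
\sum_{t\in\{-m,\dots,m\}^k}c_t\,\varphi(t_1p_1+\dots+t_kp_k).
\]
Return the point $w$ of $[0,1]$ nearest to the result.
\end{enumerate}
\end{framed}

Step 1 is easy because $\|q_\ell\|^2$ is an explicit quadratic expression in the coefficients. The running time is thus $\poly(n,B)\cdot m^{O(k)}=\poly(n,B)\cdot(k/\eps)^{O(k)}$.

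Write $p=(p_1,\dots,p_k)$. Step 1 changes no signs, so the probability we want is $\E[\chi(p(G))]$. The sum in Step 3 is exactly $\E[F(p(G))]$, and $|c_t|\le1$. Hence
\begin{equation}\label{eq:output}
\bigl|w-\E[F(p(G))]\bigr|\le\delta .
\end{equation}
By \eqref{eq:pointwise} and Lemma~\ref{lem:cos}, $|\E[\chi(p(G))]-\E[F(p(G))]|\le k(3\delta+\delta)$. The total error is at most $5k\delta\le\eps$. \qed

\section{Deterministic approximate counting over $\bn$}\label{sec:bool}

We need two more lemmas. The first is a regularity lemma, which holds in every degree and for arbitrary $\tau$ and $\delta$.

\begin{lemma}[Regularity]\label{lem:reg}
Let $q_1,\dots,q_k$ be multilinear polynomials of degree $d\ge1$ with $B$-bit rational coefficients, and let $0<\tau,\delta\le1/2$. For some
\[
D=O\Bigl(\frac{k\,d\,9^d}{\tau}\log\frac k\delta\Bigr),
\]
one can construct a decision tree of depth at most $D$, in deterministic time $\poly(n^d,B,k)\cdot2^D$, with the following property. With probability at least $1-\delta$, the input $x$ reaches a leaf $\rho$ at which all of $(q_1)_\rho,\dots,(q_k)_\rho$ are $\tau$-flat.
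\end{lemma}

The second is the simplest form of the invariance principle \cite{MOO10,Mos10}. We include its short proof in Section~\ref{sec:inv}.

\begin{lemma}[Invariance]\label{lem:inv}
Let $p=(p_1,\dots,p_k)$ consist of $\tau$-flat multilinear degree-$2$ polynomials with $\|p_\ell\|\le1$. Let $H:\R^k\to[0,1]$ be a trigonometric polynomial of degree $m$. Then
\[
\bigl|\E[H(p(x))]-\E[H(p(G))]\bigr|\le3(km)^3\sqrt\tau=3\delta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the tree of Lemma~\ref{lem:reg} with $d=2$ and the parameters \eqref{eq:params}. At each leaf $\rho$, run \textbf{Count-Gauss} on $g,(q_1)_\rho,\dots,(q_k)_\rho,\eps$ to obtain $w_\rho$. Return
\[
v=\sum_{\text{leaves }\rho}2^{-|\rho|}\,w_\rho .
\]
Since $D=\poly(k/\eps)$, the running time is $\poly(n,B)\cdot2^{\poly(k/\eps)}$.

Fix a leaf $\rho$ at which all $k$ polynomials are $\tau$-flat, and let $p$ be the tuple produced there by Step 1 of \textbf{Count-Gauss}. Its entries are still multilinear and $\tau$-flat. The acceptance probability conditioned on $\rho$ is $\E[\chi(p(x))]$. Lemma~\ref{lem:inv} with $H(y)=\cos^my_\ell$, together with Lemma~\ref{lem:cos}, gives $\E[\cos^mp_\ell(x)]\le6\delta$. Also $\E[p_\ell(x)^2]\le\delta$. So \eqref{eq:pointwise} yields
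\[
\bigl|\E[\chi(p(x))]-\E[F(p(x))]\bigr|\le7k\delta .
\]
Lemma~\ref{lem:inv} with $H=F$, together with \eqref{eq:output}, gives $|\E[F(p(x))]-w_\rho|\le4\delta$. The error at this leaf is therefore at most $11k\delta$.

The remaining leaves have total probability at most $\delta$, and the error at each is at most $1$. Hence $v$ has error at most $12k\delta\le\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:inv}.}\label{sec:inv}

By three applications of Fact~\ref{fact:bern}, every third-order partial derivative of $H$ is bounded by $m^3$. So for $u,a\in\R^k$, the function $z\mapsto H(u+za)$ has third derivative bounded by
\[
m^3\Bigl(\sum_\ell|a_\ell|\Bigr)^3\le m^3k^2\sum_\ell|a_\ell|^3 .
\]

Replace the coordinates of $x$ by those of $G$, one at a time. At step $j$, multilinearity lets us write $p=u+za$, where $z$ changes from $x_j$ to $G_j$, and the vectors $u$ and $a=\partial_jp$ depend only on the other coordinates. Expand $H(u+za)$ to second order in $z$. The first two moments of $x_j$ and $G_j$ agree, and $\E|x_j|^3+\E|G_j|^3\le3$. So this step changes the expectation by at most $\frac12m^3k^2\sum_\ell\E|a_\ell|^3$.

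Each $a_\ell$ is an affine function of independent signs and Gaussians, and $\E[a_\ell^2]=\Inf_j(p_\ell)\le\tau$. Expanding the fourth power shows that $\E[a_\ell^4]\le3\E[a_\ell^2]^2$. Hence
\[
\E|a_\ell|^3\le\E[a_\ell^4]^{3/4}\le3\sqrt\tau\,\Inf_j(p_\ell).
\]
By \eqref{eq:total} we have $\sum_{j,\ell}\Inf_j(p_\ell)\le2k$, so the total change is at most $3(km)^3\sqrt\tau$. \qed

\section{An algorithmic regularity lemma: Proof of Lemma~\ref{lem:reg}}\label{sec:reg}

\subsection{Previous results and our approach.}

The lemma of \cite{DDS14} treats the polynomials one after another. Each must be made regular enough to survive all later queries, so the exponent of $1/\tau$ in the depth is exponential in $k$.

We return to the greedy rule that Gopalan, O'Donnell, Wu and Zuckerman \cite{GOWZ10} used for linear forms. Charging greedy queries to the total influence is a familiar idea when the threshold for ``influential'' is fixed in advance \cite{AA14,Jon16}. Our threshold $\tau\|p_\rho\|^2$ varies from node to node, and we compensate by weighting each input by $p(x)^2$. We remove the weight with a fourth-moment bound, which succeeds with constant probability, and then repeat. This last device is taken from the regularity lemma of Diakonikolas, Servedio, Tan and Wan \cite{DSTW10}.

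\subsection{Influential queries are rare in every tree.}

Fix a decision tree and a multilinear polynomial $p$ of degree $d$. An internal node $\rho$ that queries $x_j$ is \emph{heavy for $p$} if $\Inf_j(p_\rho)>\tau\|p_\rho\|^2$. Let $N=N(x)$ be the number of heavy nodes on the path of $x$. Put $L=\lceil2d/\tau\rceil$ and $\kappa=1/(4\cdot9^d)$.

\begin{claim}\label{clm:heavy}
For every tree, every such $p$, and every integer $r\ge1$, we have $\Pr[N\ge rL]\le(1-\kappa)^r$.
\end{claim}

\begin{proof}
If $p=0$ then $N=0$, so assume $p\ne0$. Let $\one_\rho$ be the indicator that $x$ reaches $\rho$. If $\rho$ is heavy and queries $x_j$, then
\[
\E[p^2\one_\rho]=2^{-|\rho|}\|p_\rho\|^2\le\frac1\tau\,2^{-|\rho|}\,\Inf_j(p_\rho)=\frac1\tau\E[(\partial_jp)^2\one_\rho].
\]
The nodes that query a given $x_j$ are disjoint subcubes, since no path queries $x_j$ twice. Summing over all heavy nodes and using \eqref{eq:total}, we get
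\[
\E[p^2N]\le\frac1\tau\sum_j\Inf_j(p)\le\frac d\tau\|p\|^2 .
\]
Thus $\E[p^2\one_{N\ge L}]\le\frac12\|p\|^2$. By Cauchy--Schwarz and Fact~\ref{fact:bon},
\[
\tfrac12\|p\|^2\le\E[p^2\one_{N<L}]\le3^d\,\|p\|^2\,\Pr[N<L]^{1/2}.
\]
So $\Pr[N<L]\ge\kappa$, which is the case $r=1$.

To pass from $r$ to $r+1$, stop each path just after its $(rL)$-th heavy node. This partitions the event $N\ge rL$ into subcubes $\rho$. On each of them, $N-rL$ counts the nodes on the path that are heavy for $p_\rho$ in the subtree rooted at $\rho$. The case $r=1$, applied to $p_\rho$ and that subtree, gives $\Pr[N\ge(r+1)L\mid x\in\rho]\le1-\kappa$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reg}.}

Let $r=\lceil\kappa^{-1}\ln(k/\delta)\rceil$ and $D=krL$. Grow the tree from the root as follows. At a node $\rho$ of depth less than $D$, look for $\ell$ and $j$ with
\[
\Inf_j((q_\ell)_\rho)>\tau\|(q_\ell)_\rho\|^2 .
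\]
If they exist, query $x_j$; this variable is still free, because its influence is positive. Otherwise make $\rho$ a leaf. Nodes of depth $D$ are also leaves. Norms and influences are sums of squared coefficients, so the running time is as claimed.

At a leaf of depth less than $D$, all $k$ polynomials are $\tau$-flat. Every internal node is heavy for some $q_\ell$, so a path that reaches depth $D$ contains at least $rL$ nodes that are heavy for the same $q_\ell$. By Claim~\ref{clm:heavy} and a union bound over $\ell$, this has probability at most $k(1-\kappa)^r\le\delta$. \qed

\end{document}
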